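\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\tor}{\mathbb T^N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf Short time existence for strongly coupled backward-forward parabolic systems with a non-regularizing final condition}
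\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove short time existence and local uniqueness for quasilinear and fully nonlinear backward-forward systems. Each equation may contain the second derivatives of all the unknowns, and the final condition may depend pointwise on the forward unknown. In place of smallness or monotonicity of these couplings we impose a finite-dimensional condition at the initial datum, which is also necessary for stability. We apply the result to Mean-Field Games with local final costs, with congestion, and with controlled diffusion.
\end{abstract}

\section{Introduction}

On the cylinder $Q_T=\tor\times(0,T)$ over the flat torus $\tor=\re^N/\mathbb Z^N$ we study the problem
\begin{equation}\label{P}
\begin{cases}
-u_t-a_{ij}u_{x_ix_j}-d_{ij}m_{x_ix_j}+F=0 & \text{in } Q_T,\\
m_t-b_{ij}u_{x_ix_j}-c_{ij}m_{x_ix_j}+G=0 & \text{in } Q_T,\\
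u(x,T)=g(x,m(x,T))+h[m(T)](x),\quad m(x,0)=m_0(x) & \text{in } \tor.
\end{cases}
\end{equation}
The unknown $w=(u,m)$ has values in $\re^{n_1}\times\re^{n_2}=\re^n$. The matrices $a_{ij},b_{ij},c_{ij},d_{ij}$ and the terms $F,G$ depend on $(x,t,w,Dw)$. We also let $(F,G)$ depend on $D^2w$, with a Lipschitz constant $\ell$; the main case is $\ell=0$. The operator $h$ is regularizing, whereas $g$ is an ordinary function.

Cirant, Gianni and Mannucci \cite[Theorem 1.1]{CGM} solved \eqref{P} for small $T$ when $u$ and $m$ are scalar and: 1) the final condition is regularizing, that is $g=0$; 2) the first equation contains no second derivatives of $m$; 3) the diffusions $a_{ij},c_{ij}$ depend only on $(x,t)$. They also showed that a linear problem with $u(T)=\alpha m(T)$ and $\alpha<-2$ may be unsolvable along a sequence of horizons tending to zero. Our purpose is to remove the three restrictions and to identify the obstruction behind that example. The motivating case is the system of Mean-Field Games (MFG)
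\begin{equation}\label{MFG0}
\begin{cases}
-u_t-A_{ij}u_{x_ix_j}+H(x,t,Du,m)=0 & \text{in } Q_T,\\
m_t-\partial_{ij}(A_{ij}m)-\dive(mD_qH(x,t,Du,m))=0 & \text{in } Q_T,\\
u(x,T)=g(x,m(x,T))+h[m(T)](x),\quad m(x,0)=m_0(x) & \text{in } \tor,
\end{cases}
\end{equation}
where $H=H(x,t,q,m)$, and $g$ is a cost that depends on the density at the player's final position.

For small $T$ we expect the solution to stay near
\[
w_0=(u_0,m_0),\qquad u_0=g(\cdot,m_0)+h[m_0].
\]
Given $x\in\tor$ and a unit vector $\xi\in\re^N$, put $a=a_{ij}(x,0,w_0(x),Dw_0(x))\xi_i\xi_j$, define $b,c,d$ in the same way, and put $\Gamma=g_m(x,m_0(x))$. Our structural hypothesis is the following.
\begin{itemize}
\item[(C)] For all such $x,\xi$ and every closed interval $I\subset\re$, bounded or not, zero is the only bounded solution on $I$ of
\begin{equation}\label{ode}
\begin{cases}
-v'+av+d\mu=0,\qquad \mu'+bv+c\mu=0,\\
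\mu=0 \text{ at the left endpoint of } I,\quad v=\Gamma\mu \text{ at the right endpoint of } I.
\end{cases}
\end{equation}
Nothing is imposed at an infinite endpoint.
\end{itemize}
For scalar $u,m$ and $a>0$, Lemma \ref{scalar} shows that (C) means
\begin{equation}\label{explicit}
ac>bd\qquad\text{and}\qquad a+c+2b\Gamma+\sqrt{(a+c)^2-4bd}>0\qquad\text{for all }x,\xi.
\end{equation}

Fix $p>N+2$ and set $[w]_T=\|w_t\|_{L^p(Q_T)}+\|D^2w\|_{L^p(Q_T)}$. Let $\cP(w)$ be the pair of left-hand sides of the equations in \eqref{P}. Let $\cA_R^T$ be the set of all $w\in W^{2,1}_p(Q_T)$ that satisfy the last line of \eqref{P} and $[w]_T\le R$. The hypotheses (A1)--(A5), listed in Section \ref{ass}, concern only the regularity of the data near $w_0$.

\begin{theorem}\label{main}
Assume (A1)--(A5).
\begin{itemize}
\item[(i)] Let (C) hold. There are $\ell_0,C_0>0$, depending only on $p$ and on the functions $a,b,c,d,\Gamma$, with the following property. If $\ell\le\ell_0$, then for every $R>0$ there is $\overline T>0$ such that, for $T\in(0,\overline T]$, problem \eqref{P} has exactly one solution $w\in W^{2,1}_p(Q_T)$ with $[w]_T\le R$, and
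\begin{equation}\label{stab}
[w_1-w_2]_T\le C_0\|\cP(w_1)-\cP(w_2)\|_{L^p(Q_T)}\qquad\text{for all }w_1,w_2\in\cA_R^T.
\end{equation}
\item[(ii)] Let (C) fail and $\ell=0$. Then, for any $R,C_0>0$, estimate \eqref{stab} is false for all small $T$. Moreover, it fails in every neighbourhood of every element of $\cA^T_{R/2}$.
\end{itemize}
\end{theorem}

\noindent Part (i) contains the theorem of \cite{CGM} (Remark \ref{contains}) and implies its own fully nonlinear version (Theorem \ref{fully}). Part (ii) concerns stability and does not exclude that particular problems violating (C) have solutions. However, Section \ref{counter} gives a nonlinear MFG in which existence fails for \emph{every} $T>0$ at the threshold of (C), and local uniqueness fails beyond it.

The iteration of \cite{CGM}, which solves the two equations in turn, cannot give this result. For constant coefficients and $d=0$, each round multiplies the high frequencies of $m(T)$ by about $-b\Gamma/(a+c)$, however small $T$ is. We invert the coupled principal part as a whole, with bounds uniform in $T$, and use a contraction only for the remainder. Condition (C) is modelled on the complementing (Lopatinskii--Shapiro) condition for elliptic systems \cite{ADN}, with time as the normal variable. Bounded intervals occur in it because frequencies of order $T^{-1/2}$ feel both ends of the cylinder. Linear two-point problems with constant coefficients in a layer were studied by Borok \cite{Bor} and Makarov \cite{Mak}. Freezing the coefficients, and passing from maximal regularity to a quasilinear problem, are standard for forward equations \cite{LSU,PS}.

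For the MFG system \eqref{MFG0}, condition (C) says that
\begin{equation}\label{mfgC}
2A(x,0)+m_0\,g_m(x,m_0)\,D^2_{qq}H(x,0,Du_0,m_0)\quad\text{is positive definite for all }x.
\end{equation}
It holds for every $H$ convex in $q$ and every nondecreasing $g$, of any size, and it gives an explicit bound on how fast $g$ may decrease. To our knowledge, local final costs have so far been treated for general non-separable Hamiltonians only under an additional smallness condition. See Ambrose \cite{Amb}, and Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM}; the latter paper deals with kinetic diffusions, which we do not consider. For separable Hamiltonians, Cirant and Porretta \cite{CP} showed that the diffusion compensates a small anti-monotonicity of the costs in the uniqueness argument, for any horizon, an idea they trace to Lions. Condition \eqref{mfgC} gives the exact amount of this compensation for short horizons. Earlier work on congestion and on controlled diffusion is discussed in Section \ref{MFG}.

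Section \ref{ass} contains the assumptions and the linear tools. Section \ref{ex} contains the proof of Theorem \ref{main}, the fully nonlinear case and the counterexample. Section \ref{MFG} is devoted to MFG, and the main linear estimate is proved in the Appendix.

\medskip
\noindent\emph{Notations}: Repeated indices are summed. Arrays carry the Euclidean norm, and linear maps the operator norm. The spaces $W^{2,1}_p$ and $W^s_p$ are those of \cite{LSU}, and $\|\cdot\|_p$ is the $L^p$ norm in space and time. We write $|f|^{(1)}_{\tor}$ and $|f|^{(1)}_{Q_T}$ for the supremum of $|f|+|Df|$, where $D$ acts on $x$ only. The heat semigroup is $e^{t\Delta}$, and $\mathbb S^N$ is the space of symmetric $N\times N$ matrices. Equations for Sobolev functions hold almost everywhere.

\section{Assumptions and preliminary results}\label{ass}

Let $J=\diag(-I_{n_1},I_{n_2})$, $\bF=(F,G)$ and $\bA_{ij}=\begin{pmatrix}a_{ij}&d_{ij}\\ b_{ij}&c_{ij}\end{pmatrix}$, so that
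\[
\cP(w)=Jw_t-\bA_{ij}(x,t,w,Dw)w_{x_ix_j}+\bF(x,t,w,Dw,D^2w).
\]
We suppose that the following hold for some $r,L>0$ and $\ell\ge0$.
\begin{itemize}
\item[(A1)] $m_0\in W_p^{2-2/p}(\tor)$. In particular $m_0\in C^1(\tor)$.
\item[(A2)] $g$ is $C^2$ near $\{(x,\mu):|\mu-m_0(x)|\le r\}$, and its second derivatives are Lipschitz in $\mu$, uniformly in $x$.
\item[(A3)] $h$ is a Lipschitz map from $\{m\in C^1(\tor):|m-m_0|^{(1)}_{\tor}\le r\}$ to $W^2_p(\tor)$.
\item[(A4)] The $\bA_{ij}$ are continuous, and Lipschitz in $(y,q)$ uniformly in $(x,t)$, on the compact set
\[
\mathcal U=\{(x,t,y,q):\ 0\le t\le r,\ |y-w_0(x)|+|q-Dw_0(x)|\le r\}.
\]
\item[(A5)] $\bF$ is a Borel function on $\mathcal U\times(\mathbb S^N)^n$ with $|\bF(x,t,y,q,X)|\le L(1+|X|)$ and
\[
|\bF(x,t,y,q,X)-\bF(x,t,y',q',X')|\le L(1+|X|)(|y-y'|+|q-q'|)+\ell|X-X'|.
\]
\end{itemize}

\begin{remark}\label{contains}
In \cite{CGM} the unknowns are scalar, $b_{ij}=d_{ij}=0$, $g=0$, and $a_{ij}(x,t)$, $c_{ij}(x,t)$ are continuous and elliptic. So \eqref{explicit} holds. There $m_0\in W^2_\infty$ is positive and $h:C^1\to C^2$ is Lipschitz, and the hypotheses of that paper give (A1)--(A5) for small $r$. The only dependence of $\bF$ on $D^2w$ is that of $G$ on $D^2u$, with a constant $\ell$ that need not be small. Substitute $u=\lambda\tilde u$ with $0<\lambda\le 1$, and divide the first equation and the final condition by $\lambda$. This leaves $a,b,c,d,\Gamma$, and hence $\ell_0$, unchanged, and replaces $\ell$ by $\lambda\ell$. Taking $\lambda$ small, we recover \cite[Theorem 1.1]{CGM}.
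\end{remark}

We use three classical facts, in which $\Omega$ is $\tor$ or $\re^N$. The last two also hold with $2$ in place of $p$.
\begin{itemize}
\item[(F1)] If $z\in W^{2,1}_p(Q_1)$, then $z$ and $Dz$ are continuous on $\overline Q_1$ and H\"older continuous in $t$ with exponent $\theta=\frac12-\frac{N+2}{2p}$, with norms bounded by $C\|z\|_{W^{2,1}_p}$ \cite[Lemma II.3.3]{LSU}.
\item[(F2)] The traces at $t=0$ and $t=1$ are bounded from $W^{2,1}_p(\Omega\times(0,1))$ to $W_p^{2-2/p}(\Omega)$, and $\phi\mapsto e^{t\Delta}\phi$ is bounded in the opposite direction \cite[Lemma II.3.4 and Chapter IV]{LSU}.
\item[(F3)] (Marcinkiewicz) If $\sigma$ is smooth on $\re^k\setminus\{0\}$ and $|\zeta^\alpha\partial^\alpha\sigma(\zeta)|\le B$ for $\alpha\in\{0,1\}^k$, then $\sigma$ is a Fourier multiplier on $L^p(\re^k)$ of norm at most $C(k,p)B$ \cite[Chapter IV, \S6]{St}.
\end{itemize}
Define
\[
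X_T(\Omega)=\{z=(v,\mu)\in W^{2,1}_p(\Omega\times(0,T);\re^{n_1}\times\re^{n_2}):\ v(T)=0,\ \mu(0)=0\},\qquad X_T=X_T(\tor).
\]

\begin{lemma}\label{small}
There is $C$ such that, for all $T\le1$ and $z\in X_T(\Omega)$,
\[
\|z\|_p+\|Dz\|_p\le CT^{1/2}[z]_T,\qquad\text{and}\qquad |z|^{(1)}_{Q_T}\le CT^\theta[z]_T\quad\text{if }\Omega=\tor.
\]
In particular $X_T$ is a Banach space with norm $[\cdot]_T$.
\end{lemma}
\begin{proof}
Arguing componentwise and reversing time if needed, we may assume $z(0)=0$. Then $\|z\|_p\le T\|z_t\|_p$, and the first bound follows from $\|Dz\|_p^2\le C\|z\|_p\|D^2z\|_p$. For the second, extend $z$ by zero to $\tor\times(T-1,T)$, apply (F1) on this cylinder of height one, and use $z(0)=0$, $Dz(0)=0$.
\end{proof}

Let $\bA^0_{ij}(x)=\bA_{ij}(x,0,w_0(x),Dw_0(x))$, and put
\[
S(x)=\begin{pmatrix}I&\Gamma(x)\\0&I\end{pmatrix},\quad M_{ij}(x)=S^{-1}J\bA^0_{ij}S,\quad B_0=\diag(0,I_{n_2}),\quad B_1=\diag(I_{n_1},0).
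\]
These matrices are continuous in $x$. With $M=M(x,\xi)=M_{ij}(x)\xi_i\xi_j$, the substitution $(v,\mu)=Sy$ turns \eqref{ode} into
\begin{equation}\label{odeM}
y'+My=0,\qquad B_0y=0\text{ at the left endpoint},\qquad B_1y=0\text{ at the right endpoint}.
\end{equation}
Since $M$ is real, it makes no difference whether real or complex solutions are allowed in (C). By rescaling time, we may also allow any $\xi\ne0$.

\begin{lemma}\label{matrix}
Assume (C) and let $\xi\neq0$. Then $M$ has no eigenvalue on the imaginary axis. Let $\Pi_\pm$ be its spectral projections for the half-planes $\pm\operatorname{Re}\lambda>0$. Then $B_0\Pi_++B_1\Pi_-$ and $B_0+B_1e^{-M}$ are invertible, and $\Pi_+,\Pi_-$ have ranks $n_2,n_1$ respectively.
\end{lemma}
\begin{proof}
The first claim is (C) for $I=\re$. Suppose $(B_0\Pi_++B_1\Pi_-)y_0=0$. Then both $B_0\Pi_+y_0$ and $B_1\Pi_-y_0$ vanish. Hence $e^{-sM}\Pi_+y_0$ and $e^{-sM}\Pi_-y_0$ are bounded solutions of \eqref{odeM} on $[0,\infty)$ and $(-\infty,0]$ respectively, and $y_0=0$. Surjectivity of this matrix forces $\operatorname{rank}\Pi_+\ge n_2$ and $\operatorname{rank}\Pi_-\ge n_1$, so both are equalities. Finally, (C) for $I=[0,1]$ says that $B_0+B_1e^{-M}$ is injective.
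\end{proof}

\begin{lemma}\label{scalar}
Let $n_1=n_2=1$ and $a>0$. Then (C) is equivalent to \eqref{explicit}. If also $d=0$ and $c>0$, it is equivalent to $a+c+b\Gamma>0$ for all $x,\xi$.
\end{lemma}
\begin{proof}
Under (C), the real matrix $M$ has one eigenvalue in each open half-plane, so $\det M=bd-ac<0$. We may therefore assume $ac>bd$. The characteristic exponents of \eqref{ode} are then
\[
\lambda_\pm=\tfrac12\Big(a-c\pm\sqrt{(a+c)^2-4bd}\Big),\qquad \lambda_-<0<\lambda_+ .
\]
An eigenvector for $\lambda_-$ has $\mu\ne0$, since otherwise the first equation would give $\lambda_-=a>0$. So there is no nontrivial bounded solution when $I$ is unbounded to the right.

Otherwise, we may place the right endpoint at $0$ and normalize a nontrivial solution by $(v,\mu)(0)=(\Gamma,1)$. Then $\mu'(0)=-c-b\Gamma$, whence
\[
\mu(s)=e^{\lambda_-s}\big(\beta+(1-\beta)e^{(\lambda_+-\lambda_-)s}\big),\qquad \beta=\frac{\lambda_++c+b\Gamma}{\lambda_+-\lambda_-}.
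\]
If $\beta>0$, then $\mu$ is positive and unbounded on $(-\infty,0]$, so no interval violates (C). If $\beta<0$, then $\mu$ vanishes at some $s<0$, and (C) fails on $[s,0]$. If $\beta=0$, the solution has no $\lambda_-$ component, and (C) fails on $(-\infty,0]$. The inequality $\beta>0$ is the second one in \eqref{explicit}.
\end{proof}

The next proposition concerns the operator
\[
\cL z=JS(x)z_t-\bA^0_{ij}(x)S(x)z_{x_ix_j},\qquad z\in X_T.
\]

\begin{proposition}\label{lin}
If (C) holds, there are $T_0,C_1>0$, depending only on $p$ and on the functions $a,b,c,d,\Gamma$, such that for $T\le T_0$ the map $\cL:X_T\to L^p(Q_T)$ is bijective and
\begin{equation}\label{linest}
[z]_T\le C_1\|\cL z\|_p .
\end{equation}
If (C) fails, then $\inf\{\|\cL z\|_p: z\in X_T,\ [z]_T=1\}\to0$ as $T\to0$.
\end{proposition}
\begin{proof}
See Appendix \ref{appe}.
\end{proof}

\section{The existence and stability theorem}\label{ex}

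We first prove Theorem \ref{main}. We then extend it to fully nonlinear systems and give the counterexample.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (C) is not used in Steps 1--3.

\smallskip
{\bf Step 1: a change of unknown that removes the final coupling.} Let $\bar m=e^{t\Delta}m_0$. By (F2), $\bar m\in W^{2,1}_p(Q_1)$, so $[\bar m]_T\to0$ and $|\bar m-m_0|^{(1)}_{Q_T}\to0$ as $T\to0$. Let $X^T_\rho$ be the closed ball of radius $\rho\ge1$ in $X_T$. Below, $o(1)$ denotes quantities that tend to zero with $T$, uniformly on $X_\rho^T$ for fixed $\rho$. Constants $C$ are independent of $T$ and $\rho$, once $T$ is small in terms of $\rho$.

For $z=(v,\mu)\in X^T_\rho$ define $W(z)=(u,m)$ by
\begin{equation}\label{W}
m=\bar m+\mu,\qquad u(x,t)=v(x,t)+g(x,m(x,t))+h[m(T)](x).
\end{equation}
By Lemma \ref{small}, $|m-m_0|^{(1)}_{Q_T}=o(1)$. So $W(z)$ is well defined for small $T$, and it satisfies the last line of \eqref{P}. From Lemma \ref{small}, (A2), (A3) and the embedding $W^2_p\subset C^1$ we get
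\begin{equation}\label{C1}
|W(z)-w_0|^{(1)}_{Q_T}=o(1),\qquad |W(z_1)-W(z_2)|^{(1)}_{Q_T}\le CT^\theta[z_1-z_2]_T .
\end{equation}
In particular $(x,t,W(z),DW(z))\in\mathcal U$ for small $T$.

Let $\partial$ stand for $\partial_t$ or for one of the $\partial_{x_ix_j}$. The chain rule gives
\begin{equation}\label{chain}
\partial\big(g(x,m)\big)=g_m(x,m)\,\partial m+g^\partial(x,m,Dm).
\end{equation}
Here $g^\partial=0$ for $\partial=\partial_t$, and $g^\partial=g_{x_ix_j}+g_{x_im}m_{x_j}+g_{x_jm}m_{x_i}+g_{mm}(m_{x_i},m_{x_j})$ otherwise. By (A2), $g^\partial$ is bounded and Lipschitz in $(m,Dm)$ as long as $|m-m_0|^{(1)}_{Q_T}\le r$. For such $m$,
\begin{equation}\label{gh}
\big[\,g(\cdot,m)+h[m(T)]\,\big]_T\le C\big([m]_T+T^{1/p}\big),
\end{equation}
because $h[m(T)]$ does not depend on $t$ and is bounded in $W^2_p(\tor)$. Hence
\begin{equation}\label{Wb}
[W(z)]_T\le C[z]_T+o(1).
\end{equation}

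Conversely, let $w=(u,m)\in W^{2,1}_p(Q_T)$ satisfy $m(0)=m_0$ and $[w]_T\le R$. Then $\mu=m-\bar m$ vanishes at $t=0$, and $[\mu]_T\le R+1$ for small $T$. By Lemma \ref{small}, $|m-m_0|^{(1)}_{Q_T}\le r$ if $T$ is small in terms of $R$. So the final condition in \eqref{P} is meaningful, and it says that $v=u-g(\cdot,m)-h[m(T)]$ vanishes at $t=T$. By \eqref{gh}, every $w\in\cA^T_R$ is therefore of the form $W(z)$ with $[z]_T\le C(R+1)$. We fix $\rho=C(R+1)+1$, so that
\begin{equation}\label{cover}
\cA^T_R\subset\{W(z):\ z\in X_T,\ [z]_T\le\rho-1\}.
\end{equation}

\smallskip
{\bf Step 2: $W$ acts as $S$ on the highest derivatives.} Let $z_k=(v_k,\mu_k)\in X^T_\rho$ and $w_k=(u_k,m_k)=W(z_k)$ for $k=1,2$. Put $Z=z_1-z_2$ and $U=w_1-w_2$. The second component of $\partial U-S\partial Z$ is zero. By \eqref{chain}, the first one is
\begin{multline*}
\big(g_m(x,m_1)-\Gamma\big)\partial(\mu_1-\mu_2)+\big(g_m(x,m_1)-g_m(x,m_2)\big)\partial m_2\\
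+\big(g^\partial(x,m_1,Dm_1)-g^\partial(x,m_2,Dm_2)\big)+\partial\big(h[m_1(T)]-h[m_2(T)]\big).
\end{multline*}
By \eqref{C1}, the $L^p$ norm of the first term is at most $o(1)[Z]_T$. That of the second is at most $C(\rho+1)T^\theta[Z]_T$, and those of the last two are at most $CT^{1/p+\theta}[Z]_T$. Thus
\begin{equation}\label{SZ}
\|\partial U-S\partial Z\|_p\le o(1)[Z]_T .
\end{equation}
Both $|S|$ and $|S^{-1}|$ are bounded by $\kappa=1+\sup|\Gamma|$. So, for small $T$,
\begin{equation}\label{equiv}
(2\kappa)^{-1}[Z]_T\le[U]_T\le2\kappa[Z]_T .
\end{equation}

\smallskip
{\bf Step 3: comparison with the linear operator.} Write $\bA_{ij}^{(k)}$ and $\bF^{(k)}$ for $\bA_{ij}$ and $\bF$ evaluated along $w_k$. Then
\begin{align*}
\cP(w_1)-\cP(w_2)={}&\big(JU_t-\bA^0_{ij}U_{x_ix_j}\big)-\big(\bA_{ij}^{(1)}-\bA^0_{ij}\big)U_{x_ix_j}\\
&-\big(\bA^{(1)}_{ij}-\bA^{(2)}_{ij}\big)(w_2)_{x_ix_j}+\big(\bF^{(1)}-\bF^{(2)}\big).
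\end{align*}
By \eqref{SZ}, the first term differs from $\cL Z$ by $o(1)[Z]_T$ in $L^p$. In the second term, $\sup|\bA^{(1)}_{ij}-\bA^0_{ij}|=o(1)$ by \eqref{C1} and uniform continuity on $\mathcal U$. By (A4) and (A5), the last two terms together have norm at most
\[
C\big(1+[w_1]_T+[w_2]_T\big)|U|^{(1)}_{Q_T}+\ell[U]_T .
\]
Using \eqref{C1}, \eqref{Wb} and \eqref{equiv}, we obtain
\begin{equation}\label{key}
\|\cP(w_1)-\cP(w_2)-\cL(z_1-z_2)\|_p\le\big(2\kappa\ell+o(1)\big)[z_1-z_2]_T .
\end{equation}
In addition, (A4), (A5) and \eqref{Wb} give
\begin{equation}\label{res}
\|\cP(W(0))\|_p\le C\big([W(0)]_T+T^{1/p}\big)=o(1).
\end{equation}

\smallskip
{\bf Step 4: the contraction, and proof of (i).} Assume (C). Take $C_1$ from Proposition \ref{lin}, set $\ell_0=1/(8\kappa C_1)$, and define
\[
\cT(z)=z-\cL^{-1}\cP(W(z)),\qquad z\in X^T_\rho .
\]
If $\ell\le\ell_0$ and $T$ is small, \eqref{linest} and \eqref{key} give $[\cT(z_1)-\cT(z_2)]_T\le\frac12[z_1-z_2]_T$. By \eqref{res}, $[\cT(0)]_T=o(1)$. Hence $\cT$ maps $X_\rho^T$ into itself and has a fixed point $z$, with $[z]_T\le2[\cT(0)]_T=o(1)$. The function $w=W(z)$ solves \eqref{P}. By \eqref{C1} and \eqref{Wb},
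\begin{equation}\label{limit}
[w]_T+|w-w_0|^{(1)}_{Q_T}\to0\qquad\text{as }T\to0,
\end{equation}
so $w\in\cA^T_R$ for small $T$. For any $z_1,z_2\in X^T_\rho$, the definition of $\cT$ gives
\[
[z_1-z_2]_T\le\tfrac12[z_1-z_2]_T+C_1\|\cP(w_1)-\cP(w_2)\|_p .
\]
With \eqref{cover} and \eqref{equiv}, this is \eqref{stab} for $C_0=4\kappa C_1$. Uniqueness follows, since $\cP(w_1)=\cP(w_2)$ forces $z_1=z_2$.

\smallskip
{\bf Step 5: proof of (ii).} Let (C) fail and $\ell=0$. By Proposition \ref{lin} there are $\zeta_T\in X_T$ with $[\zeta_T]_T=1$ and $\|\cL\zeta_T\|_p=o(1)$. For small $T$ the set $\cA^T_{R/2}$ is not empty, since it contains $W(0)$. Let $w$ be any element of it, and write $w=W(z)$ as in \eqref{cover}. For $0<\eps\le1$ put $w_\eps=W(z+\eps\zeta_T)$. By \eqref{equiv} and \eqref{key},
\[
\frac{\eps}{2\kappa}\le[w_\eps-w]_T\le2\kappa\eps,\qquad \|\cP(w_\eps)-\cP(w)\|_p\le o(1)\,\eps,
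\]
where $o(1)$ is independent of $w$ and $\eps$. As $\eps\to0$, $w_\eps$ belongs to $\cA^T_R$ and, by \eqref{C1}, tends to $w$ in $W^{2,1}_p$. The pair $w_\eps,w$ violates \eqref{stab} as soon as $o(1)<1/(2\kappa C_0)$.
\end{proof}

\subsection{Fully nonlinear systems}

Because Theorem \ref{main} allows vector unknowns and full second order coupling, it applies to differentiated systems. Consider
\begin{equation}\label{FN}
Jw_t+\bG(x,t,w,Dw,D^2w)=0\quad\text{in }Q_T,\qquad u(T)=g(\cdot,m(T))+h[m(T)],\quad m(0)=m_0 .
\end{equation}
We extend $\bG(x,t,y,q,X)$ to non-symmetric $X$ by symmetrizing $X$.

\begin{theorem}\label{fully}
Let $m_0\in W_p^{3-2/p}(\tor)$, let $g$ be $C^4$ near the graph of $m_0$, and let $h$ satisfy (A3) with $W^3_p$ in place of $W^2_p$. Let $\bG$ be $C^2$ near the set of points $(x,0,w_0,Dw_0,D^2w_0)$, $x\in\tor$. Suppose that (C) holds for the matrices $\bA^0_{ij}=-\partial\bG/\partial X_{ij}$ evaluated at these points. Then, for every $R>0$ and all small $T$, problem \eqref{FN} has exactly one solution with $w,Dw\in W^{2,1}_p(Q_T)$ and $[(w,Dw)]_T\le R$. This solution is classical.
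\end{theorem}

\begin{proof}
Introduce unknowns $P_k=(P_k^u,P_k^m)\in\re^n$ for $k=1,\dots,N$, and set $\Xi=\partial_{x_j}P_j+\bG(x,t,w,P,DP)$. Consider
\begin{equation}\label{ext}
Jw_t-\Delta w+\Xi=0,\qquad J\partial_tP_k-\Delta P_k+\partial_{x_k}\Xi=0,
\end{equation}
with the conditions on $u(T)$ and $m(0)$ in \eqref{FN}, and with
\[
P^u_k=g_{x_k}(x,m)+g_m(x,m)P^m_k+\partial_{x_k}h[m]\quad\text{at }t=T,\qquad P^m_k(0)=\partial_{x_k}m_0 .
\]
Once $\partial_{x_k}\Xi$ is expanded, this is a problem of type \eqref{P} with backward unknown $(u,P^u)$, forward unknown $(m,P^m)$ and reference state $(w_0,Dw_0)$. It satisfies (A1)--(A5) with $\ell=0$.

We check (C). For $|\xi|=1$ the ordinary differential system is
\[
Jy'+y=0,\qquad JY_k'+Y_k-\xi_k\big(\xi_jY_j-\bA^0_{ij}\xi_iY_j\big)=0 .
\]
The function $y$ satisfies the endpoint conditions of \eqref{ode}. Its second component is a multiple of $e^{-s}$, so it vanishes, by the left condition or by boundedness. Its first component is a multiple of $e^s$, and then vanishes by the right condition or by boundedness. As $y=0$, each $Y_k$ also satisfies the endpoint conditions of \eqref{ode}. Put $Z=\xi_jY_j$. The functions $Y_k-\xi_kZ$ solve the same problem as $y$, so they vanish. Hence $JZ'+\bA^0_{ij}\xi_i\xi_jZ=0$, and $Z=0$ by hypothesis.

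Theorem \ref{main} now gives a solution $(w,P)$. The functions $V_k=P_k-w_{x_k}$ are continuous on $\overline Q_T$, and by \eqref{ext} they solve $J\partial_tV_k=\Delta V_k$ in distributions. Since $V^m_k(0)=0$, uniqueness for the heat equation gives $V^m_k=0$. The final conditions then give $V^u_k(T)=0$, so $V_k^u=0$ as well. Thus $P=Dw$, and the first equation in \eqref{ext} is \eqref{FN}. By (F1), $D^2w$ is continuous, and by the equation so is $w_t$. Conversely, any solution $w$ in the stated class gives a solution $(w,Dw)$ of the enlarged problem, and uniqueness follows.
\end{proof}

\subsection{At and beyond the threshold: a nonlinear counterexample}\label{counter}

For $\alpha\in\re$ and a smooth positive $m_0$, consider the quadratic MFG
\begin{equation}\label{log}
\begin{cases}
-u_t-\Delta u+\frac12|Du|^2=0,\qquad m_t-\Delta m-\dive(mDu)=0 & \text{in }Q_T,\\
u(x,T)=\alpha\log m(x,T),\qquad m(x,0)=m_0(x) & \text{in }\tor .
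\end{cases}
\end{equation}
Solutions are understood in $W^{2,1}_p(Q_T)$, with $m(T)>0$. Here $a=c=1$, $d=0$, $b=m_0$ and $\Gamma=\alpha/m_0$. So Theorem \ref{main}(i) applies, for every $m_0$, exactly when $\alpha>-2$. The linearization of \eqref{log} at $(u,m)=(0,1)$ is the example of \cite[Section 3.1]{CGM}.

\begin{proposition}\label{cex}
\begin{itemize}
\item[(a)] If $\alpha=-2$ and $m_0$ is not real analytic, then \eqref{log} has no solution for any $T>0$.
\item[(b)] If $\alpha<-2$ and $m_0=1$, there are $T_k\to0$ and smooth solutions $w_k$ on $Q_{T_k}$, different from the solution $(0,1)$, with $[w_k]_{T_k}\to0$.
\end{itemize}
\end{proposition}

The proof uses the Hopf--Cole transformation as in \cite{Gu}. Bifurcation was applied to non-monotone MFG in \cite{Cir}.

\begin{proof}
Set $\phi=e^{-u/2}$, $\psi=m/\phi$ and $\sigma=-\alpha/2$. The equations become $\phi_t+\Delta\phi=0$ and $\psi_t-\Delta\psi=0$. The final condition becomes $\phi(T)=m(T)^\sigma$, that is, $\psi(T)=m(T)^{1-\sigma}$.

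(a) If $\sigma=1$, then $\psi(T)=1$, and Fourier series show that $\psi\equiv1$. Hence $m_0=\phi(0)=e^{T\Delta}\phi(T)$, which is real analytic.

(b) Let $\sigma>1$, and let $E$ be the Banach space of continuous, even, $1$-periodic functions of $x_1$. For $T>0$ and $f\in E$ put
\[
\phi(t)=e^{(T-t)\Delta}e^{\sigma f},\qquad \psi(t)=e^{t\Delta}\big(1/\phi(0)\big),\qquad \Phi(T,f)=(\sigma-1)f+\log\psi(T).
\]
If $\Phi(T,f)=0$, then $f$ is smooth and $(u,m)=(-2\log\phi,\phi\psi)$ solves \eqref{log}, with $m(T)=e^f$. The map $\Phi:(0,\infty)\times E\to E$ is smooth and $\Phi(T,0)=0$. Its derivative
\[
D_f\Phi(T,0)=(\sigma-1)I-\sigma e^{2T\Delta}
\]
is Fredholm of index zero. For $k\ge1$, let $\tau_k=(8\pi^2k^2)^{-1}\log\frac{\sigma}{\sigma-1}$. At $T=\tau_k$ the kernel is spanned by $f_k=\cos2\pi kx_1$, and the range is $\{f:\int ff_k=0\}$. Moreover, $\partial_TD_f\Phi(\tau_k,0)f_k=8\pi^2k^2(\sigma-1)f_k$ is not in the range.

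These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}, which yields zeros $(T,f)$ of $\Phi$ with $f\ne0$ converging to $(\tau_k,0)$. Along them, $f=-(\sigma-1)^{-1}\log\psi(T)$ tends to zero in every $C^j$, by the smoothing of $e^{T\Delta}$. So $(u,m)\to(0,1)$ with all derivatives. For each $k$ we choose one such solution with $T<2\tau_k$ and $[(u,m)]_T<1/k$.
\end{proof}

\section{Applications to parabolic systems from Mean-Field Games}\label{MFG}

In the models of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, a player steers $dX_s=-\nu_s\,ds+\Sigma(X_s,s)\,dB_s$ so as to minimize
\[
\mathbb E\Big[\int_0^T L(X_s,s,\nu_s,m(X_s,s))\,ds+g(X_T,m(X_T,T))+h[m(T)](X_T)\Big].
\]
At equilibrium, $m$ is the density of the optimally controlled state. This leads formally to \eqref{MFG0}, with $A=\frac12\Sigma\Sigma^T$ and $H=\sup_\nu\{q\cdot\nu-L\}$.

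\begin{theorem}\label{shortmfg}
Let $A\in C^2(\overline Q_1;\mathbb S^N)$ be positive definite. Let $m_0>0$, $g$ and $h$ satisfy (A1)--(A3). Suppose that $H$, $H_{q_i}$, $H_{x_iq_j}$, $H_{q_iq_j}$ and $H_{mq_i}$ are continuous, and locally Lipschitz in $(q,m)\in\re^N\times(0,\infty)$ uniformly in $(x,t)$.
\begin{itemize}
\item If \eqref{mfgC} holds, then for every $R>0$ and all small $T$ the system \eqref{MFG0} has exactly one solution in $\cA^T_R$. It satisfies $m>0$, and \eqref{stab} holds.
\item If \eqref{mfgC} fails, then \eqref{stab} fails as in Theorem \ref{main}(ii).
\end{itemize}
\end{theorem}
\begin{proof}
The system has the form \eqref{P} with $a_{ij}=c_{ij}=A_{ij}$, $d_{ij}=0$, $b_{ij}=mH_{q_iq_j}$, $F=H$ and
\[
G=-(\partial_{ij}A_{ij})m-2(\partial_iA_{ij})m_{x_j}-D_qH\cdot Dm-m(H_{x_iq_i}+H_{mq_i}m_{x_i}).
\]
Assumptions (A4) and (A5) hold with $\ell=0$ for small $r<\min m_0$. By Lemma \ref{scalar}, (C) is \eqref{mfgC}. We apply Theorem \ref{main}, and positivity follows from \eqref{limit}.
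\end{proof}

\subsection{Congestion problems with a local final cost}

Congestion is modelled by $H=m^\beta H_1(q/m^\beta)-f(x,t,m)$ with $\beta>0$. Short time results are in \cite{GV,Gr} under restrictions on the Hamiltonian, and in \cite{CGM} for regularizing final costs. Achdou and Porretta \cite{AP} construct weak solutions for any horizon under structural assumptions. Since $D^2_{qq}H=m^{-\beta}D^2H_1(q/m^\beta)$, Theorem \ref{shortmfg} gives the following.

\begin{corollary}
Let $A,m_0,g,h$ be as in Theorem \ref{shortmfg}. Let $D^2H_1$ be locally Lipschitz, and let $f$ be continuous and locally Lipschitz in $m>0$, uniformly in $(x,t)$. Suppose that
\[
2A(x,0)+m_0^{1-\beta}g_m(x,m_0)\,D^2H_1\big(Du_0/m_0^\beta\big)\quad\text{is positive definite for all }x.
\]
Then the congestion system has a locally unique solution $u,m\in W^{2,1}_p(Q_T)$, with $m>0$, for all small $T$. In particular, this holds for every $\beta>0$ when $H_1$ is convex and $g$ is nondecreasing in $m$.
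\end{corollary}

\subsection{Controlled diffusion with local coupling}

If the players also control $\Sigma$, the Hamiltonian $H(x,t,q,X,m)$ depends on $X=D^2u$, and the system is
\begin{equation}\label{vol}
\begin{cases}
-u_t+H(x,t,Du,D^2u,m)=0 & \text{in }Q_T,\\
m_t+\partial_{ij}(mH_{X_{ij}})-\dive(mD_qH)=0 & \text{in }Q_T,\\
u(x,T)=h[m(T)](x),\quad m(x,0)=m_0(x) & \text{in }\tor .
\end{cases}
\end{equation}
The second equation now contains fourth derivatives of $u$. Games of this kind with nonlocal couplings are studied in \cite{CJK,MZZ}, and stationary ones in \cite{SS}. Here $H$ depends pointwise on $m$. As in the probabilistic approach of Mou, Zhang and Zhou \cite{MZZ}, we treat $Du$ and $D^2u$ as additional unknowns.

\begin{theorem}
Let $m_0>0$ satisfy (A1), let $h$ satisfy (A3) with $W^4_p$ in place of $W^2_p$, and put $u_0=h[m_0]$. Let $H$ be $C^4$ near the set of points $(x,0,Du_0,D^2u_0,m_0)$. At these points, and for $|\xi|=1$, define
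\[
a=-H_{X_{ij}}\xi_i\xi_j,\quad c=a-m_0H_{mX_{ij}}\xi_i\xi_j,\quad b=m_0H_{X_{ij}X_{kl}}\xi_i\xi_j\xi_k\xi_l,\quad d=H_m .
\]
If $a>0$, $c>0$ and $ac>bd$ for all $x,\xi$, then for all small $T$ the system \eqref{vol} has a solution with $u,Du,D^2u,m\in W^{2,1}_p(Q_T)$ and $m>0$.
\end{theorem}

The three inequalities hold, for example, if $H=H_0(x,t,q,X)-f(x,t,m)$, where $H_0$ is convex in $X$, $-D_XH_0$ is positive definite and $f_m\ge0$.

\begin{proof}
Take backward unknowns $(u,P,V)\in\re\times\re^N\times\mathbb S^N$ with final values $h[m(T)]$, $Dh[m(T)]$, $D^2h[m(T)]$. With $\Xi=\tr V+H(x,t,P,V,m)$, consider
\[
-u_t-\Delta u+\Xi=0,\qquad -P_t-\Delta P+D\Xi=0,\qquad -V_t-\Delta V+D^2\Xi=0 .
\]
We couple these with the equation for $m$ in \eqref{vol}, where $(P,V)$ replaces $(Du,D^2u)$. This is a problem of type \eqref{P} that satisfies (A1)--(A5) with $g=0$ and $\ell=0$.

In the associated system \eqref{ode}, the components corresponding to $u$ and $P$ solve $y'=y$. They are bounded, and zero at the right endpoint if there is one, so they vanish. The remaining equations are
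\[
-V'+V-\big(\tr V+H_{X_{ij}}V_{ij}+d\mu\big)\,\xi\otimes\xi=0,\qquad \mu'+c\mu-m_0H_{X_{ij}X_{kl}}\xi_i\xi_jV_{kl}=0 .
\]
The part of $V$ orthogonal to $\xi\otimes\xi$ vanishes for the same reason. Writing $V=-v\,\xi\otimes\xi$, we obtain $-v'+av+d\mu=0$ and $\mu'+bv+c\mu=0$, with $\Gamma=0$. So (C) holds by Lemma \ref{scalar}, and Theorem \ref{main} gives a solution, with $m>0$ by \eqref{limit}. Finally, $P-Du$ and $V-DP$ are continuous solutions of the backward heat equation that vanish at $t=T$. Hence $P=Du$ and $V=D^2u$, and $(u,m)$ solves \eqref{vol}.
\end{proof}

\appendix
\section{Appendix}\label{appe}

\begin{proof}[Proof of Proposition \ref{lin}]
We have $\cL=JS\Lambda$, where $\Lambda z=z_t-M_{ij}(x)z_{x_ix_j}$. Since $JS$ and its inverse are bounded, it suffices to treat $\Lambda$. Condition (C) is assumed in Steps 1--3.

\smallskip
{\bf Step 1: the boundary kernel.} Fix $x_0\in\tor$ and write $M=M(x_0,\xi)$. The constants below are uniform in $x_0$, because they come from continuity in $(x_0,\xi)$ on compact sets.

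By Lemma \ref{matrix} there is $\delta\in(0,1)$ such that the eigenvalues of $M$ satisfy $|\operatorname{Re}\lambda|\ge3\delta|\xi|^2$. For $\xi$ near the unit sphere,
\[
e^{-sM}\Pi_+=\frac1{2\pi i}\oint e^{-s\lambda}(\lambda-M)^{-1}d\lambda
\]
along a fixed contour in $\{\operatorname{Re}\lambda\ge2\delta\}$. The same formula with the reflected contour and $e^{s\lambda}$ represents $e^{sM}\Pi_-$. Differentiating in $\xi$ and using homogeneity, we get
\begin{equation}\label{exp}
\big|\partial_\xi^\alpha\big(e^{\mp sM}\Pi_\pm\big)\big|\le C_\alpha|\xi|^{-|\alpha|}e^{-2\delta s|\xi|^2},\qquad s\ge0,\ \xi\ne0 .
\end{equation}

The matrix $B_0+B_1e^{-M}$ is invertible for $\xi\neq0$ by Lemma \ref{matrix}, and it is the identity for $\xi=0$. So
\[
K(t,\xi)=e^{-tM}\big(B_0+B_1e^{-M}\big)^{-1}
\]
is smooth on $[0,1]\times\re^N$. It satisfies $K_t+MK=0$ and $B_0K(0)+B_1K(1)=I$. With $t_*=\min(t,1-t)$, we claim that
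\begin{equation}\label{K}
|\partial_\xi^\alpha K(t,\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}e^{-2\delta t_*|\xi|^2}.
\end{equation}
For $|\xi|\le1$ this follows from smoothness. For $|\xi|\ge1$ put
\[
E(t)=e^{-tM}\Pi_++e^{(1-t)M}\Pi_-,\qquad \Theta=B_0E(0)+B_1E(1).
\]
Since $E(t)=e^{-tM}E(0)$ and $E(0)$ is invertible, $\Theta$ is invertible and $K=E(t)\Theta^{-1}$. By \eqref{exp},
\[
\Theta=B_0\Pi_++B_1\Pi_-+O\big(e^{-2\delta|\xi|^2}\big),\qquad |\partial^\alpha_\xi\Theta|\le C_\alpha|\xi|^{-|\alpha|}.
\]
The matrix $B_0\Pi_++B_1\Pi_-$ is invertible and homogeneous of degree zero. Hence $\Theta^{-1}$ is bounded for large $|\xi|$, and by continuity for all $|\xi|\ge1$. Differentiating the inverse gives $|\partial_\xi^\alpha\Theta^{-1}|\le C_\alpha|\xi|^{-|\alpha|}$. Now \eqref{K} follows from \eqref{exp} and the Leibniz rule.

By \eqref{K} and (F3), the functions $e^{\delta t_*|\xi|^2}K(t,\xi)$ are Fourier multipliers on $L^p(\re^N)$, uniformly in $t$. Let $\zeta(t)$ be obtained by applying the multiplier $K(t,\cdot)$ to $\phi\in W_p^{2-2/p}(\re^N)$. Then
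\[
\|\zeta(t)\|_{W^2_p}\le C\|e^{\delta t_*\Delta}\phi\|_{W^2_p},\qquad \zeta_t=M_{ij}(x_0)\zeta_{x_ix_j}.
\]
Integrating in $t$ and using (F2), we obtain
\begin{equation}\label{zeta}
\|\zeta\|_{W^{2,1}_p(\re^N\times(0,1))}\le C\|\phi\|_{W_p^{2-2/p}} .
\end{equation}

\smallskip
{\bf Step 2: constant coefficients.} Let $\Lambda_{x_0}$ be $\Lambda$ with coefficients frozen at $x_0$. We show that, for every $T>0$ and $f\in(L^2\cap L^p)(\re^N\times(0,T))$, the problem
\[
\Lambda_{x_0}z=f,\qquad B_0z(0)+B_1z(T)=0
\]
has a unique solution $z=\mathcal S_{x_0}f$ in $W^{2,1}_2$, that $z\in X_T(\re^N)$, and that
\begin{equation}\label{const}
[z]_T\le C_2\|f\|_p,\qquad\text{with $C_2$ independent of $T$ and $x_0$.}
\end{equation}
The dilation $(x,t)\mapsto(\sqrt Tx,Tt)$ scales both sides of \eqref{const} by the same factor, so we may take $T=1$. Uniqueness follows by Fourier transform in $x$, since $B_0+B_1e^{-M}$ is invertible.

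For existence, extend $f$ by zero in time and choose $\chi\in C_c^\infty(\re^N)$ equal to $1$ near $0$. The matrix $(i\tau+M(x_0,\xi))^{-1}$ is smooth for $(\tau,\xi)\ne0$, and it is multiplied by $\lambda^{-2}$ under $(\tau,\xi)\mapsto(\lambda^2\tau,\lambda\xi)$. Therefore the products of
\[
(1-\chi(\xi))\,(i\tau+M)^{-1}
\]
with $1$, $\xi_i$, $\xi_i\xi_j$ and $\tau$ satisfy (F3) on $\re^{N+1}$. Let $y^1$ be the result of applying this multiplier to $f$. Define $y^2$ through its Fourier transform in $x$ by
\[
\hat y^2(t,\xi)=\int_0^t\chi(\xi)e^{-(t-s)M}\hat f(s,\xi)\,ds .
\]
Here the multipliers are smooth and compactly supported, uniformly for $0\le s\le t\le1$. Thus $y=y^1+y^2$ solves $\Lambda_{x_0}y=f$ on $\re^N\times(0,1)$, with $\|y\|_{W^{2,1}_p}\le C\|f\|_p$.

Take $\phi=B_0y(0)+B_1y(1)$ in Step 1, and put $z=y-\zeta$. By (F2) and \eqref{zeta}, $\|z\|_{W^{2,1}_p}\le C\|f\|_p$. The same estimates hold with exponent $2$, and the Fourier transform shows that $z$ satisfies the equation and the boundary conditions. It is real by uniqueness.

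\smallskip
{\bf Step 3: variable coefficients.} Let $\omega$ be a modulus of continuity of the $M_{ij}$. For small $\eps>0$, choose finitely many smooth $\eta_k\ge0$ on $\tor$ with $\sum_k\eta_k^2=1$, supported in balls $B_\eps(x_k)$ whose overlap is bounded in terms of $N$ only. Then $c(N,p)\le\sum_k\eta_k^p\le1$. We identify each ball with a subset of $\re^N$. In this step $k$ is not summed unless indicated, and $C$ is independent of $\eps$ and $T\le1$.

Let $z\in X_T$. The function $\eta_kz$ has compact support, so it lies in $W^{2,1}_2$ and \eqref{const} applies to it. Moreover,
\[
|\Lambda_{x_k}(\eta_kz)|\le\eta_k|\Lambda z|+C\omega(\eps)\eta_k|D^2z|+C_\eps(|z|+|Dz|).
\]
We sum the $p$-th powers of the resulting estimates over $k$, expand $D^2(\eta_kz)$, and bound the lower order terms by Lemma \ref{small}. This gives
\begin{equation}\label{apriori}
[z]_T\le C\|\Lambda z\|_p+\big(C\omega(\eps)+C_\eps T^{1/2}\big)[z]_T .
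\end{equation}

Next, for $f\in L^p(Q_T)$, put $z_k=\mathcal S_{x_k}(\eta_kf)$ and $\mathcal Rf=\sum_k\eta_kz_k\in X_T$. By \eqref{const}, $\sum_k[z_k]_T^p\le C_2^p\|f\|_p^p$. The function $\Lambda(\eta_kz_k)-\eta_k^2f$ is supported in $B_\eps(x_k)$ and is bounded there by
\[
C\omega(\eps)|D^2z_k|+C_\eps(|z_k|+|Dz_k|).
\]
By the bounded overlap and Lemma \ref{small} on $\re^N$,
\begin{equation}\label{param}
\|\Lambda\mathcal Rf-f\|_p\le\big(C\omega(\eps)+C_\eps T^{1/2}\big)\|f\|_p .
\end{equation}
Choose first $\eps$, and then $T_0$, so that the brackets in \eqref{apriori} and \eqref{param} are at most $\frac12$ for $T\le T_0$. Then \eqref{apriori} gives \eqref{linest}. By \eqref{param}, $\Lambda\mathcal R$ is invertible on $L^p(Q_T)$, so $\Lambda$ is onto.

\smallskip
{\bf Step 4: the case in which (C) fails.} Let $y_*\ne0$ be a bounded solution of \eqref{odeM} on an interval $I$, with $M=M(x_0,\xi_0)$ and $|\xi_0|=1$. Given $\eps>0$, there are $\tau>0$ and $y\in C^1([0,\tau])$ such that
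\[
B_0y(0)=B_1y(\tau)=0,\qquad \|y\|_{L^p(0,\tau)}=1,\qquad \|y'+My\|_{L^p(0,\tau)}\le\eps .
\]
Indeed, take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and consider $\chi(s/k)y_*(s)$ on $I\cap[-k,k]$ for large $k$. It satisfies the endpoint conditions, its $L^p$ norm is bounded below, and its residual has $L^p$ norm $O(k^{1/p-1})$. It remains to translate and normalize.

Choose a smooth $\eta$ with $\|\eta\|_{L^p(\tor)}=1$, supported in a small ball on which $|M(x,\xi_0)-M|\le\eps$. For $T>0$ put $\lambda=(\tau/T)^{1/2}$ and
\[
z(x,t)=\lambda^{2/p-2}\,\eta(x)\,e^{i\lambda\xi_0\cdot x}\,y(\lambda^2t).
\]
In $D^2z$ and $\Lambda z$, the terms in which $\eta$ is differentiated are $O(\lambda^{-1})$ in $L^p(Q_T)$. Hence $\|D^2z\|_p\to1$ and $\limsup\|\Lambda z\|_p\le2\eps$ as $T\to0$. The real and imaginary parts of $z$ belong to $X_T$, and one of them has norm at least $\frac12\|D^2z\|_p$. Since $\Lambda$ has real coefficients,
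\[
\limsup_{T\to0}\ \inf\{\|\Lambda z\|_p:\ z\in X_T,\ [z]_T=1\}\le4\eps .
\]
As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
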